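\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}
\usepackage{bm}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MO}{M_{\rm O}}
\newcommand{\MS}{M_{\rm Si}}
\newcommand{\NO}{N_{\rm O}}

\begin{document}

\title{Raman measurement of the shear-induced fabric tensor in SiO$_2$ glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Plastic shear changes the Raman spectrum of silica glass, but the known signatures are scalars: they do not give the direction of the shear, and they must be disentangled from densification. We show that a combination of frequency-integrated polarized Raman intensities measures the anisotropy left by shear as a signed tensor. This tensor vanishes for any amount of isotropic densification and does not depend on the force constants. Within the bond polarizability model we compute it in closed form for an arbitrary network. For corner-sharing tetrahedra it is proportional to the difference between weighted fabric tensors of the Si--O bonds and of the Si--Si pairs, plus an explicit remainder that we bound. Published fabric anisotropies lead to an estimated polarization contrast of about 4\%. The work is analytical, and no new simulation or measurement is reported.
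\end{abstract}

\keywords{silica glass, polarized Raman spectra, plasticity, fabric tensor, sum rules}

\maketitle

\section{INTRODUCTION}

Silica glass is brittle at the macroscopic scale, but it flows at the scale of a micrometer, for example under an indenter. This flow combines permanent densification with irreversible shear, and a local measurement of each is needed to understand how cracks start. Densification is routinely mapped by Raman micro-spectroscopy~\cite{perriot,deschamps}. Shear is more difficult. Shcheblanov, Mantisi, Umari and Tanguy~\cite{source} combined molecular dynamics with a bond polarizability model, and found that plastic flow modifies the HH and HV spectra, mainly above 700~cm$^{-1}$. Martinet \emph{et al.}~\cite{martinet} then compared samples of similar density recovered from hydrostatic and from uniaxial compression, and concluded that shear favors small rings. These signatures are scalars. They give neither the plane nor the sense of the shear, and densification acts on the same spectra. Their computed form also depends on the interatomic potential: in Ref.~\cite{source} the ring breathing modes lie more than 100~cm$^{-1}$ above the measured lines.

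A tensorial description exists in simulations. Rountree \emph{et al.}~\cite{rountree} showed that plastic shear leaves a permanent anisotropy in the \emph{fabric tensor} of neighboring Si--Si pairs, with eigenvectors along the principal axes of the strain. They pointed out that this second-neighbor quantity is hard to reach experimentally. Ganisetti \emph{et al.}~\cite{ganisetti} traced the persistent anisotropy to bond switching, and x-ray diffraction has revealed a residual anisotropy after uniaxial compression~\cite{sato}. Raman spectra of silica have been recorded under elastic tension~\cite{walrafen,champagnon}, but we know of no quantitative relation between such spectra and the fabric. In polymers, Bower's method~\cite{bower} extracts orientation moments from polarized Raman intensities. It needs a vibration confined to a molecular unit, whereas the vibrations of silica are collective.

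Our aim is to derive this relation, in the optical model of Ref.~\cite{source} and for every interatomic potential. The starting point is classical: an intensity summed over all normal modes does not depend on the force field~\cite{crawford}. It is also known that the polarized scattering of silica comes from oxygen motion along the Si--O--Si bisectors~\cite{galeener,umari2003}. What we add is the closed form of the anisotropic part of the sum, its reduction to fabric tensors, and the combination of polarizations that makes this reduction accurate. Section~\ref{sec:model} describes the network and its fabric tensors. Section~\ref{sec:details} gives the Raman model and the quantity to be measured. Section~\ref{sec:results} contains the main result, Eq.~\eqref{law}, with its derivation and error bound. Section~\ref{sec:discussion} discusses its scope.

\section{Glass model}
\label{sec:model}

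We consider any mechanically stable configuration of Si and O atoms in a periodic box. The potential energy $E_{tot}$ is left unspecified, and the only structural input is the set of Si--O bonds. We write $\mathbf{ab}$ for the dyad $\mathbf a\otimes\mathbf b$, and $\dev$ for the traceless part of a tensor.

For a given atom, let $\vn_b$ be the unit vectors pointing to it from its bonded neighbors, and define
\begin{equation}
\vs=\sum_b\vn_b,\qquad \chi_{bb'}=\vn_b\cdot\vn_{b'},\qquad \sigma_b=\vn_b\cdot\vs .
\end{equation}
A \emph{bridge} is a two-coordinated oxygen atom. If $\theta$ is its Si--O--Si angle, then
\begin{equation}
\vn_{1,2}=\sqrt u\,\ve\pm\sqrt{1-u}\,\vd,\qquad u=\cos^2\frac\theta2 ,
\label{bridge}
\end{equation}
where $\ve$ and $\vd$ are orthonormal. The vector $\ve$ is the bisector, and $\vd$ is the Si--Si axis (exactly so when the two bonds have equal lengths). The mean $\bar u$ is close to 0.1 in silica, which corresponds to $\theta\approx143^\circ$. From Eq.~\eqref{bridge},
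\begin{equation}
\tfrac12(\vn_1\vn_1+\vn_2\vn_2)=u\,\ve\ve+(1-u)\,\vd\vd .
\label{lever}
\end{equation}
A \emph{tetrahedron} is a four-coordinated silicon atom. We measure its distortion by
\begin{equation}
q^2=\sum_{b<b'}\delta_{bb'}^2,\qquad \delta_{bb'}=\chi_{bb'}+\tfrac13 .
\end{equation}
A regular tetrahedron has $q=0$, $\vs=0$ and $\sum_b\vn_b\vn_b=\frac43\one$.

The fabric tensors are the averages
\begin{equation}
F_{\rm SiSi}=\langle w\,\dev\vd\vd\rangle,\qquad
F_{\rm SiO}=\langle v\,\dev\vn\vn\rangle ,
\label{fabric}
\end{equation}
taken over bridges and over bonds respectively. With the weights $w=v=1$ they are the traceless parts of the tensors used in Refs.~\cite{rountree,ganisetti}. The choice $w=1-u$ weights each pair by its squared length, as in the texture tensor of foams~\cite{graner}. Raman scattering will select its own weights, given in Eq.~\eqref{weights}.

If the network consists of regular tetrahedra joined by bridges, the left side of Eq.~\eqref{lever} is isotropic on average, so that
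\begin{equation}
\langle u\,\dev\ve\ve\rangle=-\langle(1-u)\dev\vd\vd\rangle .
\label{amplify}
\end{equation}
A weak alignment of the Si--Si axes therefore forces an opposite alignment of the bisectors, about ten times stronger. This is the origin of the Raman sensitivity found below.

\section{Calculation details}
\label{sec:details}

\subsection{Raman model}

We use the bond polarizability model with the parameters of Ref.~\cite{source}. The derivative of the polarizability $\alpha_{ij}$ of a bond with respect to the position of one of its atoms is
\begin{equation}
t_{ijk}(\vn)=p\,\delta_{ij}n_k+c\,(\delta_{ik}n_j+\delta_{jk}n_i)+\beta\,n_in_jn_k .
\label{t}
\end{equation}
In terms of the longitudinal and perpendicular bond polarizabilities and of the bond length $R$,
\begin{equation}
p=\alpha_p',\qquad c=\frac{\alpha_l-\alpha_p}{R},\qquad \beta=\alpha_l'-\alpha_p'-2c .
\end{equation}
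The trace is $\sum_it_{iik}=\tau n_k$, with $\tau=3p+2c+\beta$. Table~II of Ref.~\cite{source} gives $\tau=0.771$, $c=0.056$ and $\beta=0.084$, hence $p=0.1917$. Only ratios of these numbers will matter.

Let $T^A=\sum_bt(\vn_b)$ be the sum over the bonds of atom $A$, whose mass is $M_A$. Let $\xi^m$ and $\omega_m$ be the orthonormal eigenvectors and the frequencies of the dynamical matrix. Up to a constant factor, the Raman tensor of mode $m$ is
\begin{equation}
\mathcal R^m_{ij}=\sum_{A,k}T^A_{ijk}\,\frac{\xi^m_{Ak}}{\sqrt{M_A}} ,
\label{R}
\end{equation}
and the Stokes spectrum for polarizations $\bm\epsilon,\bm\epsilon'$ is
\begin{multline}
I^P(\omega)\propto(\omega_L-\omega)^4\,\frac{n(\omega)+1}{\omega}\\
\times\sum_m(\bm\epsilon\cdot\mathcal R^m\bm\epsilon')^2\,\delta(\omega-\omega_m).
\end{multline}
Here $\omega_L$ is the laser frequency and $n$ is the Bose factor. In Ref.~\cite{source} this expression is averaged over orientations to give the HH and HV spectra. We keep its dependence on the polarizations.

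\subsection{Integrated intensities}

We define the integrated intensity
\begin{align}
I(\bm\epsilon,\bm\epsilon')&=\sum_m(\bm\epsilon\cdot\mathcal R^m\bm\epsilon')^2\nonumber\\
&\propto\int_0^\infty\frac{\omega\,I^P(\omega)\,d\omega}{(\omega_L-\omega)^4\,[n(\omega)+1]} .
\label{I}
\end{align}
Uniform translations do not contribute, because $t$ is odd in $\vn$ and so $\sum_AT^A=0$. The eigenvectors are complete, $\sum_m\xi^m_{Ak}\xi^m_{Bk'}=\delta_{AB}\delta_{kk'}$, and Eq.~\eqref{R} gives
\begin{equation}
\sum_m\mathcal R^m_{ij}\mathcal R^m_{ln}=\sum_{A,k}\frac{T^A_{ijk}T^A_{lnk}}{M_A}.
\label{sumrule}
\end{equation}
The dynamical matrix has dropped out. In particular, the long-range Coulomb term, which depends on the scattering direction, has no effect on the sum.

From these data we form a scalar and a family of tensors,
\begin{align}
S_0&=\sum_m(\tr\mathcal R^m)^2,\\
S&=\sum_m\big(\mathcal R^m-\eta\,\tr\mathcal R^m\,\one\big)^2 ,
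\label{S}
\end{align}
where the square is a matrix product and $\eta$ is a number to be chosen.

Both are measurable. In an orthonormal frame, let $I_{ij}=\sum_m(\mathcal R^m_{ij})^2$ be the intensity for polarizations along axes $i$ and $j$. Let $J_{ij}=\frac14\sum_m(\mathcal R^m_{ii}-\mathcal R^m_{jj})^2$ be the intensity for crossed polarizations at $45^\circ$ to these axes. Expanding the squares gives
\begin{equation}
S_0=3(I_{xx}+I_{yy}+I_{zz})-4(J_{xy}+J_{yz}+J_{xz})
\end{equation}
and
\begin{multline}
\sum_m\tr\mathcal R^m\,(\mathcal R^m_{xx}-\mathcal R^m_{yy})\\
=\tfrac32(I_{xx}-I_{yy})-2(J_{xz}-J_{yz}).
\end{multline}
Therefore
\begin{multline}
S_{xx}-S_{yy}=(1-3\eta)(I_{xx}-I_{yy})\\
+(I_{xz}-I_{yz})+4\eta\,(J_{xz}-J_{yz}).
\label{measure}
\end{multline}
This requires three backscattering spectra along $y$ and three along $x$. Repeating the measurement in rotated frames gives all five components of $\dev S$.

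One face is enough if the sample is symmetric about an axis $x$ lying in that face, as in a fiber or a compressed pillar. Then $I_{yz}=J_{yz}$ and $I_{yy}=I_{zz}$, and the choice $\eta=-1/4$ removes $I_{yz}$ from Eq.~\eqref{measure}. Let $I_\phi$ be the intensity for parallel polarizations at an angle $\phi$ to the axis. By symmetry $I_{45}=\frac12(I_0+I_{90})+I_{xz}-J_{xz}$, so that
\begin{equation}
S_{xx}-S_{yy}=\tfrac14\,(5I_0+4I_{45}-9I_{90}),\qquad \eta=-\tfrac14 .
\label{oneface}
\end{equation}

\section{RESULTS}
\label{sec:results}

\subsection{Closed form for an arbitrary network}

Define
\begin{equation}
\tilde p=p-\eta\tau,\qquad g=\tilde p+c,\qquad \mu=c^2+2c\beta+4cg .
\end{equation}
For any network, whatever its coordination numbers, rings and angles,
\begin{equation}
S_0=\tau^2\sum_A\frac{|\vs_A|^2}{M_A},\qquad S=\sum_A\frac{\Phi_A}{M_A},
\label{closed}
\end{equation}
where each atom contributes
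\begin{multline}
\Phi=(\tilde p^2+c^2)|\vs|^2\one+\mu\,\vs\vs+2\beta g\sum_b\sigma_b\,\vn_b\vn_b\\
+\beta^2\sum_{b,b'}\chi_{bb'}^2\,\vn_b\vn_{b'} .
\label{Phi}
\end{multline}

The formula for $S_0$ follows from Eq.~\eqref{sumrule} and $\sum_iT_{iik}=\tau s_k$. For $S$, subtracting the trace in Eq.~\eqref{S} replaces $p$ by $\tilde p$ in Eq.~\eqref{t}. Hence $\Phi_{il}=\sum_{jk}\tilde T_{ijk}\tilde T_{ljk}$, with $\tilde T=\tilde p\,X+c\,Y+\beta\,O$ and
\begin{gather}
X_{ijk}=\delta_{ij}s_k,\qquad Y_{ijk}=\delta_{ik}s_j+\delta_{jk}s_i,\nonumber\\
O=\sum_b\vn_b\vn_b\vn_b .
\end{gather}
Write $(X{:}Y)_{il}=\sum_{jk}X_{ijk}Y_{ljk}$. Using $\sum_jO_{ljj}=s_l$, the six contractions are
\begin{align}
X{:}X&=|\vs|^2\one, & X{:}O&=\textstyle\sum_b\sigma_b\vn_b\vn_b,\nonumber\\
X{:}Y&=2\,\vs\vs, & Y{:}O&=\vs\vs+\textstyle\sum_b\sigma_b\vn_b\vn_b,\nonumber\\
Y{:}Y&=|\vs|^2\one+5\,\vs\vs, & O{:}O&=\textstyle\sum_{bb'}\chi_{bb'}^2\vn_b\vn_{b'} .
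\end{align}
All of them are symmetric, so the mixed ones count twice. The coefficient of $\vs\vs$ is $5c^2+4\tilde pc+2c\beta=\mu$, and Eq.~\eqref{Phi} follows.

\subsection{Shear sensitivity of the polarized spectra}

Consider a network of $\NO$ bridges and $\NO/2$ tetrahedra, not necessarily regular. With $\chi=\cos\theta=2u-1$, define
\begin{equation}
h(\chi)=\mu+\beta g(1+\chi)+\tfrac12\beta^2(1+\chi^2).
\label{h}
\end{equation}
Let $\kappa(1\pm\Delta)$ be the extreme values of $h$ for $-1\le\chi\le-\frac13$, that is, for $\theta$ between $109.5^\circ$ and $180^\circ$. Our main result is the identity
\begin{equation}
\boxed{\;\frac{\dev S}{S_0}=\frac{\kappa}{\tau^2u_*}\,\big(F_{\rm SiO}-F_{\rm SiSi}+\rho\big)\;}
\label{law}
\end{equation}
where $u_*=\bar u+(\MO/8\MS)\langle|\vs|^2\rangle_{\rm Si}$. The weights in Eq.~\eqref{fabric} are
\begin{align}
w&=(1-u)\Big\{1-\frac{2\beta u}{\kappa}\big[g+\beta(1-u)\big]\Big\},\nonumber\\
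v&=1+\frac{\beta g\MO}{\kappa\MS}\,\sigma_b ,
\label{weights}
\end{align}
with $\sigma_b$ evaluated at the silicon end of the bond. The remainder is
\begin{equation}
\rho=\Big\langle u\Big(\frac h\kappa-1\Big)\dev\ve\ve\Big\rangle+\frac{\MO}{8\kappa\MS}\langle\dev Z\rangle_{\rm Si},
\label{rho}
\end{equation}
where the tensor $Z$, given in Eq.~\eqref{Z}, is of second order in the distortion of a tetrahedron. Numerical values are listed in Table~\ref{tab}. The weight $w$ is positive at every angle.

To derive Eq.~\eqref{law}, we first evaluate Eq.~\eqref{Phi} on a bridge. There $\vs\vs=4u\,\ve\ve$ and $\sigma_1=\sigma_2=2u$. Equation~\eqref{bridge} also gives $\vn_1\vn_2+\vn_2\vn_1=2u\,\ve\ve-2(1-u)\vd\vd$. Since $1-\chi^2=4u(1-u)$,
\begin{equation}
\sum_{bb'}\chi_{bb'}^2\vn_b\vn_{b'}=2u(1+\chi^2)\,\ve\ve+8u(1-u)^2\,\vd\vd .
\end{equation}
Up to a multiple of $\one$, we obtain
\begin{equation}
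\Phi_{\rm O}=4u\,h\,\ve\ve+8\beta u(1-u)\big[g+\beta(1-u)\big]\vd\vd .
\label{PhiO}
\end{equation}
We split $h$ into $\kappa+(h-\kappa)$, and use Eq.~\eqref{lever} to eliminate $u\,\ve\ve$ from the first part:
\begin{equation}
\frac{\Phi_{\rm O}}{4\kappa}=\frac{\vn_1\vn_1+\vn_2\vn_2}{2}-w\,\vd\vd+u\Big(\frac h\kappa-1\Big)\ve\ve .
\label{PhiO2}
\end{equation}

Next consider a tetrahedron, and let $H=\sum_b\vn_b\vn_b=\frac43\one+K$. For every pair of bonds, $\chi_{bb'}^2=\delta_{bb'}^2-\frac23\chi_{bb'}-\frac19$. This includes $b=b'$, where $\delta_{bb}^2=\frac{16}9$. Moreover $\sum_{bb'}\chi_{bb'}\vn_b\vn_{b'}=H^2$. Thus
\begin{multline}
\sum_{bb'}\chi_{bb'}^2\vn_b\vn_{b'}=\sum_{b\ne b'}\delta_{bb'}^2\vn_b\vn_{b'}\\
+\tfrac{16}9H-\tfrac23H^2-\tfrac19\vs\vs .
\end{multline}
The term linear in $K$ cancels, since $\frac{16}9H-\frac23H^2=\frac{32}{27}\one-\frac23K^2$. Up to a multiple of $\one$,
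\begin{gather}
\Phi_{\rm Si}=2\beta g\sum_b\sigma_b\vn_b\vn_b+Z,\label{PhiSi}\\
Z=\Big(\mu-\frac{\beta^2}9\Big)\vs\vs-\frac{2\beta^2}3K^2+\beta^2\sum_{b\ne b'}\delta_{bb'}^2\vn_b\vn_{b'} .
\label{Z}
\end{gather}

We now insert Eqs.~\eqref{PhiO2} and \eqref{PhiSi} into Eq.~\eqref{closed}. Each of the $2\NO$ bonds occurs once at its oxygen end and once at its silicon end, and these two terms add up to the weight $v$. Therefore
\begin{equation}
\dev S=\frac{4\kappa\NO}{\MO}\big(F_{\rm SiO}-F_{\rm SiSi}+\rho\big).
\label{absolute}
\end{equation}
Dividing by $S_0=4\tau^2\NO u_*/\MO$ gives Eq.~\eqref{law}. If coordination defects are present, Eqs.~\eqref{PhiO2} and \eqref{PhiSi} still hold for every bridge and tetrahedron, and each remaining atom adds its own term~\eqref{Phi}.

For regular tetrahedra, $F_{\rm SiO}=0$, $Z=0$ and $u_*=\bar u$. The Raman tensor $\dev S$ then gives the Si--Si fabric directly, with a reversed sign and up to the first term of Eq.~\eqref{rho}. Its principal axes, its sign and the ratios of its eigenvalues need no absolute calibration. The magnitude of the fabric requires only the scalar $u_*$.

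\begin{table}
\caption{\label{tab}Constants of Eq.~\eqref{law} for the bond polarizability parameters of Ref.~\cite{source} and $\MO/\MS=0.570$. The values of $\Delta$ are rounded upward.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Optimal, Eq.~\eqref{etaopt} & One face, Eq.~\eqref{oneface}\\
\hline
$\eta$ & 0.2486 & $-0.25$\\
$g$ & 0.0560 & 0.4404\\
$\mu$ & 0.02509 & 0.1112\\
$\kappa$ & 0.03195 & 0.1290\\
$\kappa/\tau^2$ & 0.0537 & 0.217\\
$\Delta$ & 0.0062 & 0.084\\
$w/(1-u)$ & $1-0.736u+0.442u^2$ & $1-0.683u+0.109u^2$\\
$v$ & $1+0.084\,\sigma_b$ & $1+0.163\,\sigma_b$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Analysis of the remainder}

The function $h$ is a parabola in $\chi$, with fixed second derivative $\beta^2$ and with its vertex at $\chi=-g/\beta$. Its variation over $[-1,-\frac13]$ is smallest when the vertex lies at the center of the interval. This gives $g=2\beta/3$, or
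\begin{equation}
\eta=\frac{p+c-2\beta/3}{\tau},\quad \kappa=\mu+\frac{35\beta^2}{36},\quad \Delta=\frac{\beta^2}{36\kappa}.
\label{etaopt}
\end{equation}
With this choice $h$ is constant to within 0.62\% over the whole range of angles. The distribution of $\theta$ inside this range therefore need not be known in order to control the remainder.

To bound $\rho$, we introduce a measure $\zeta\le1$ of orientational order. For a single configuration we take $\zeta=1$. For an ensemble, let $f(U)$ be the probability density of the orientation $U$ of a bridge or tetrahedron of given shape, relative to the uniform measure on rotations. Then $\zeta$ is the supremum over shapes of $\int|f-1|\,dU$, or 1 if that is smaller.

Assume $\beta g\ge0$ and $\mu\ge5\beta^2/9$, as in both columns of Table~\ref{tab}, and $\theta\ge109.5^\circ$ for all bridges. Then, for any two orthogonal axes,
\begin{equation}
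|\rho_{xx}-\rho_{yy}|\le\zeta\Big[\Delta\,\bar u+\frac{3\MO}{8\MS}\langle q^2\rangle\Big].
\label{bound}
\end{equation}

For a bridge, this follows from $|h/\kappa-1|\le\Delta$ and $|e_x^2-e_y^2|\le1$. For a tetrahedron, we have $|\vs|^2=2\sum_{b<b'}\delta_{bb'}$ and $\tr H^2=\sum_{bb'}\chi_{bb'}^2$, which combine into
\begin{equation}
\tr K^2+\tfrac23|\vs|^2=2q^2 .
\label{K}
\end{equation}
In particular $|\vs|^2\le3q^2$. The tensors $\vs\vs$ and $K^2$ are positive semidefinite, and the eigenvalues of $\vn_b\vn_{b'}+\vn_{b'}\vn_b$ are $0$ and $\chi_{bb'}\pm1$. Hence
\begin{align}
|Z_{xx}-Z_{yy}|&\le\big(\mu-\tfrac19\beta^2\big)|\vs|^2+\tfrac23\beta^2\tr K^2+2\beta^2q^2\nonumber\\
&=\big(\mu-\tfrac59\beta^2\big)|\vs|^2+\tfrac{10}3\beta^2q^2\nonumber\\
&\le3\big(\mu+\tfrac59\beta^2\big)q^2\le3\kappa q^2 .
\end{align}
The last step uses $h\ge\mu+\frac59\beta^2$ on $[-1,-\frac13]$. This proves Eq.~\eqref{bound} with $\zeta=1$. Finally, both $e_x^2-e_y^2$ and $Z_{xx}-Z_{yy}$ average to zero over uniform rotations. We may therefore replace $f$ by $f-1$ in their means, which gives the factor $\zeta$.

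For the optimal $\eta$ and $\bar u=0.1$, the first term of Eq.~\eqref{bound} is at most $6.2\times10^{-4}\,\zeta$. An rms distortion of $3^\circ$ in the O--Si--O angles gives $\langle q^2\rangle\approx0.015$, and a second term of about $3\times10^{-3}\,\zeta$. Shear also creates some bridges with smaller angles~\cite{source}. For $90^\circ\le\theta<109.5^\circ$ we have $u\le\frac12$ and $|h/\kappa-1|\le7\Delta$, so a fraction $r$ of such bridges adds at most $0.022\,r\zeta$.

\subsection{Shear versus densification}

Under a rotation $U$ of the sample, $S$ becomes $USU^T$. This has two consequences, both independent of the optical model.

First, hydrostatic loading of an isotropic glass produces an ensemble that is still invariant under rotations. The only invariant traceless tensor is zero, so the mean of $\dev S$ vanishes. This holds whatever happens to the density, the rings or the coordination numbers. Detecting anisotropy therefore requires no reference sample of the same density.

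Second, the states obtained from an isotropic glass by simple shears $+\gamma$ and $-\gamma$ in the $xy$ plane are exchanged by a rotation of $180^\circ$ about $x$. The mean of $S_{xy}$ is thus odd in $\gamma$. In contrast, the HH and HV spectra computed in Ref.~\cite{source} depend only on $\tr\mathcal R^m$ and $\tr(\mathcal R^m)^2$, which are rotation invariants. They are the same for the two senses of shear and for all shear planes. No analysis of these spectra can recover the directional information in Eq.~\eqref{law}.

\subsection{Magnitude of the signal}

An exactly solvable network shows that the signal can survive when the tetrahedra are perfectly regular. In ideal $\beta$-cristobalite, rotate the tetrahedra of the two sublattices by $\pm\varphi$ about a cubic axis $z$~\cite{okeeffe}. The network contracts by a factor $\cos\varphi$ perpendicular to $z$. All bridges have $u=\frac23\sin^2\varphi$, and their bisectors are shared equally between two orthogonal directions normal to $z$. For $\varphi\ne0$, Eqs.~\eqref{amplify} and \eqref{PhiO} give
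\begin{equation}
\frac{S_{zz}-S_{xx}}{S_0}=-\frac{h-2\beta u\,[g+\beta(1-u)]}{2\tau^2},
\end{equation}
which is $-0.025$ for the optimal $\eta$ and $u=0.1$. In the same optical model the birefringence of this network is exactly zero, because it is proportional to $\langle\dev\vn\vn\rangle$. The Raman measurement thus contains information that the bond polarizabilities alone do not show.

For the sheared glass we can give only an estimate. Rountree \emph{et al.}~\cite{rountree} report a residual anisotropy $\frac32[\sum_i(\lambda_i-\frac13)^2]^{1/2}\approx5\times10^{-3}$, where the $\lambda_i$ are the eigenvalues of $\langle\vd\vd\rangle$. If the deviations $\lambda_i-\frac13$ have the pure-shear form $(\lambda,-\lambda,0)$, then $2\lambda\approx4.7\times10^{-3}$. Assume regular tetrahedra, $\bar u=0.1$, and no correlation between $\theta$ and $\vd$. Then $w\approx0.84$, and the extreme eigenvalues of $F_{\rm SiSi}$ differ by $4\times10^{-3}$. This is more than six times the worst-case bridge remainder for the optimal $\eta$. The bound on the tetrahedral remainder is small in comparison when $\zeta\ll1$.

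To express this as a polarization contrast, take $\eta=-1/4$ in Eq.~\eqref{measure}. The terms $I_{xz}-J_{xz}$ and $I_{yz}-J_{yz}$ are the amplitudes of a fourfold modulation of the intensity with the polarizer angle. Neglecting them and $\rho$, we find
\begin{equation}
\frac{I_{xx}-I_{yy}}{S_0/9}\approx-\frac{1.12}{\bar u}\,\big(F_{{\rm SiSi},xx}-F_{{\rm SiSi},yy}\big),
\end{equation}
where $S_0/9$ is the trace-scattering part of the HH intensity. The estimated contrast is about 4\%. The weaker signal is obtained with the polarization along the direction in which the Si--Si pairs are aligned.

\section{DISCUSSION}
\label{sec:discussion}

Reference~\cite{source} showed, for one potential, that plastic shear changes the orientation-averaged Raman spectrum. Equation~\eqref{law} goes further in three respects. It yields a tensor, with axes and a sign. It vanishes exactly for isotropic densification. And it holds for every potential, so that it requires no assignment of the D1 and D2 lines and no diagonalization of a dynamical matrix. The quantity measured is a weighted form of the internal variable proposed in Ref.~\cite{rountree} for the plasticity of silica. The scalar signatures of Refs.~\cite{source,martinet} remain useful for the changes in ring statistics, which $\dev S$ does not describe.

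The sum rule does not rely on the harmonic approximation. Let $\mathcal H$ be the nuclear Hamiltonian and $P$ the component of the polarizability selected by $\bm\epsilon$ and $\bm\epsilon'$. Then
\begin{equation}
[P,[\mathcal H,P]]=\hbar^2\sum_A\frac{|\nabla_AP|^2}{M_A}.
\end{equation}
By detailed balance, the thermal average of the left side is proportional to the integral in Eq.~\eqref{I}, with multiphonon scattering included. Equation~\eqref{sumrule} is thus preserved if its right side is averaged over the thermal motion. The closed form~\eqref{Phi} and the numbers in Table~\ref{tab}, on the other hand, rely on the bond polarizability model with constant parameters. The bound~\eqref{bound} does not include the error of that model, which could be assessed by inserting first-principles tensors $T^A$ into Eq.~\eqref{sumrule}.

The measurement has three further limits. It describes the present structure and not its history: once the fabric has saturated in steady flow~\cite{rountree}, it gives the orientation of the flow but not the accumulated strain. Elastic shear also contributes to the fabric, so $\dev S$ represents the irreversible anisotropy only in a stress-free volume; elsewhere the elastic part must be calibrated and subtracted. Finally, the weight $w$ favors long Si--Si pairs, and the Si--O bonds can retain some anisotropy of their own after unloading~\cite{ganisetti}. A quantitative comparison with simulations should therefore use both tensors in Eq.~\eqref{law}, with the weights~\eqref{weights}.

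Such a comparison needs only the atomic positions of existing sheared configurations. Experimentally, the simplest test is Eq.~\eqref{oneface}, applied to the side of a plastically compressed and unloaded silica pillar. A hydrostatically densified sample, for which the same combination must vanish, provides the control.

\end{document}
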